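# Nearest neighbor two-sample tests that are optimal for every distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how powerful a two-sample test built on a nearest neighbors graph can be, and how the number of neighbors should be chosen. We construct one permutation test, free of tuning parameters, in which each observation receives its own number of neighbors. For every pooled distribution on every separable metric space, we bound its detection threshold against Hölder alternatives in terms of the quantization error of that distribution. We also prove lower bounds that apply to all tests. Together they show that the test is locally minimax at every distribution, up to a factor $\sqrt{\log\log N}$ in finite dimension and a further $\log^2N$ in general. The iterated logarithm is unavoidable. These results need no density, support or moment assumption. The same test detects $N^{-1/2}$ alternatives in every direction of every regular parametric family. Its Euclidean version attains the adaptive minimax rate over Sobolev balls of every order.

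## 1 Introduction

Let $X_1,\dots,X_{N_1}$ and $Y_1,\dots,Y_{N_2}$ be independent samples from distributions $F$ and $G$ on a separable metric space $(\mathcal X,\rho)$. We wish to test
$$H_0:F=G\qquad\text{against}\qquad H_1:F\ne G .$$
A graph-based test joins nearby points of the pooled sample and rejects when few edges run between the two samples. The main examples use the minimal spanning tree (Friedman and Rafsky, 1979) and the $K$-nearest neighbors ($K$-NN) graph (Schilling, 1986; Henze, 1988). They need only distances, and they are valid under every null distribution.

What is known about their power is less encouraging. For fixed $K$ they have zero Pitman efficiency, and in low dimensions they need a parameter difference of order $N^{-1/4}$ (Bhattacharya, 2019, 2020). Kanekar (2025) allows $K=N^\gamma$ with $\gamma<1/4$. Above a critical dimension, his 2-sided test has threshold $N^{-1/2+2(1-\gamma)/d}$ in nondegenerate directions, while the 1-sided test can do much worse. He leaves the data-driven choice of $K$ open.

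Behind these calculations lies a broader question: does a test of this kind have to give up any power at all? We show that, at the level of rates, it gives up essentially none, whatever the distribution of the data.

### 1.1 Related work

Null limit theorems for dense graphs are given by Zhu and Chen (2024) and Athreya et al. (2026). The latter list the effect of $K$ on detection rates as open. Chen (2026) finds the local power of a 1-NN test for Gaussian data of logarithmic dimension. Hall and Tajvidi (2002) combine many values of $K$.

Three optimality results are close to ours.

- Rohde (2011) builds a multiscale nearest neighbor test that is sharply adaptive for separation in the supremum norm.
- Kim, Lee and Lei (2019) use the same divergence as we do, and also place smoothness on the label probability. Their global guarantee is the estimation rate. For Lipschitz functions this is $N^{-2/(2+d)}$, whereas the testing rate is $N^{-4/(4+d)}$.
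- Green, Balakrishnan and Tibshirani (2024) prove that a neighborhood graph test is minimax for an integral probability metric based on total variation.

Binning and kernel tests attain worst-case rates over classes of smooth densities (Arias-Castro et al., 2018; Schrab et al., 2023; Li and Yuan, 2024). Regularized kernel tests do so over classes defined by a kernel operator (Hagrass et al., 2024; Hagrass and Sriperumbudur, 2026). Rates that depend on the individual distribution are known for goodness-of-fit to a given density (Balakrishnan and Wasserman, 2019; Chhor and Carpentier, 2021) and for two discrete samples (Lam-Weil et al., 2022). We know of no such theory for two samples in a general metric space.

### 1.2 Graph-based tests with a local number of neighbors

Put $N=N_1+N_2$, $p=N_1/N$ and $q=1-p$. The sample sizes are fixed, and we do not Poissonize. List the pooled data in uniformly random order as $Z_1,\dots,Z_N$. Let $\sigma_i=1$ if $Z_i$ belongs to the first sample and $\sigma_i=0$ otherwise.

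A *graph* is a nonnegative matrix $W=(w_{ij})$ with zero diagonal, computed from the $Z_i$ alone. Our statistic is
$$Q(W)=\sum_{i,j}w_{ij}(\sigma_i-p)(\sigma_j-p),$$
which is essentially the weighted edge count of Chen, Chen and Su (2018). If the rows of $W$ sum to one and its columns sum to $c_j$, then
$$Q(W)=Npq-\sum_{i,j}w_{ij}\sigma_i(1-\sigma_j)-p\sum_j(c_j-1)\sigma_j .$$
A large value of $Q$ therefore means few cross-sample edges, after a correction for unequal in-degrees.

Let $\rho_k(i)$ be the distance from $Z_i$ to its $k$th nearest neighbor.

**Definition 1.1.** Given radii $r_i\ge\rho_1(i)$, let $K_i$ be the number of $j\ne i$ with $\rho(Z_i,Z_j)\le r_i$.

- The *plain graph* joins $i$ to each of these $K_i$ neighbors with weight $1/K_i$.
- For the *balanced graph*, visit the points in increasing order of $r_i$. Declare $i$ a center if every earlier center is at distance more than $2r_i$. Assign each point to its nearest center, breaking all ties by index. Within a group of size $n$, join all pairs with weight $1/(n-1)$.

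The balanced graph has no hubs, which matters in general metric spaces. Its column sums equal one, so it gives the usual 1-sided cross-edge test.

**Definition 1.2.** Fix the plain or the balanced version. The test $\phi^*$ uses the following graphs.

**(A) Constant $K$.** For $1\le j\le\log_2N$, take $r_i=\rho_K(i)$ with $K=\lfloor N2^{-j}\rfloor$.

**(B) Local $K$.** For $s\in(0,1]$ and $\tau>0$, let $W(\tau)$ have radii
$$r_i(\tau)=\min_{1\le k<N}\max\{\rho_k(i),\,(\tau/k)^{1/(2s)}\}.\tag{1}$$
As $\tau$ increases, $W(\tau)$ changes finitely many times and ends at the complete graph. Let $W_{s,M}$ be the first graph in this sequence with $\|W\|_F^2\le M$. We use $M=2^j$ for $1\le j\le 1+\log_2N$, and all $s\in(0,1]$ that are multiples of $\lceil\log N\rceil^{-2}$.

**(C) $K$ below one** (plain version only). For each power of two $m\le N$, keep the rows of the 1-NN graph for which $\rho_1(i)$ is at most the $m$th smallest of these distances. Set the other rows to zero.

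Give the $j$th graph in (A) the level $\alpha/(2j(j+1))$, and divide $\alpha/2$ equally among the other graphs. Reject if, for some graph, the upper-tail permutation $p$-value of $Q(W)$ is at most its level.

There are $O(\log^3N)$ graphs. By the union bound, $\phi^*$ has level $\alpha$ for all sample sizes and all null distributions.

A heuristic explains why (B) is included. Suppose a fraction $\pi$ of the points forms a distant cluster drawn entirely from one sample. With constant $K$, the cluster adds about $\min\{N\pi,(N\pi)^2/K\}$ to $Q$, against noise of order $\sqrt{N/K}$. No value of $K$ helps unless $\pi\gtrsim N^{-2/3}$, although the Lipschitz testing rate on an interval is $N^{-4/5}$.

### 1.3 Alternatives and detection thresholds

Let $\mu=pF+qG$ be the pooled distribution and $\eta=p\,dF/d\mu$ the label probability. Put $v=\eta-p$. We measure separation by
$$D=D(F,G)=\int v^2\,d\mu=pq-\int\eta(1-\eta)\,d\mu .$$
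The last integral is the Henze–Penrose dissimilarity, the limit of the normalized edge count (Kanekar, 2025). The divergence $D$ is comparable to the squared Hellinger distance. In a regular parametric family, a parameter difference of $N^{-1/4}$ thus corresponds to $D\asymp N^{-1/2}$.

For $s\in(0,1]$ and $L>0$, let $\mathcal H(\mu,s,L)$ consist of the pairs $(F,G)$ with pooled distribution $\mu$ such that
$$|\eta(x)-\eta(y)|\le L\rho(x,y)^s$$
on a set of full $\mu$-measure. The *detection threshold* of a test $\phi$ at $\mu$ is
$$D^*(\phi;\mu,s,L)=\sup\{D(F,G):(F,G)\in\mathcal H(\mu,s,L),\ \mathbb E_{F,G}\,\phi<1-\beta\}.$$

Write $\omega(r)=\min\{1,Lr^s\}$, and note that $\omega\circ\rho$ is a metric. With $U_0,U_1,\dots$ i.i.d. from $\mu$, define
$$e_m(\mu)=\inf_{1\le|S|\le m}\int\omega(\rho(x,S))^2\,d\mu(x),$$
$$\Delta_n(\mu)=\inf_{m\ge1}\Big\{\frac{\sqrt m}{n}+e_m(\mu)\Big\},\qquad R_N(\mu)=\mathbb E\,\omega\Big(\min_{1\le j\le N}\rho(U_0,U_j)\Big)^2 .$$
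Thus $e_m$ is a truncated $m$-means error, and $R_N$ measures the resolution of a sample of size $N$.

**Conventions.** We fix $\alpha,\beta>0$ with $\alpha+\beta<1$, and assume $\min(p,q)\ge p_0>0$ and $N\ge16$. We write $\ell_N=\log\log N$. The constants $c,C$ may change from line to line and depend only on $\alpha,\beta,p_0$ unless stated otherwise. In a hypothesis, $C$ is a sufficiently large constant.

Unless a version is named, statements about $\phi^*$ hold for the balanced version on every separable metric space and for the plain version on Euclidean $\mathbb R^d$. In the second case the constants may also depend on $d$.

### 1.4 Summary of results

1. For every $\mu,s,L$, the threshold of $\phi^*$ is at most of order $\Delta_N(\mu)+R_N(\mu)$, up to an iterated logarithm (Theorem 2.1).
2. In finite dimension no test beats $\Delta_N(\mu)$, even one that knows $\mu,s,L$. A test that does not know $L$ must also pay the iterated logarithm (Theorem 2.2).
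3. Over a small neighborhood of any $\mu$, the minimax threshold is $\Delta_N(\mu)+R_N(\mu)$ up to the stated logarithmic factors, and $\phi^*$ attains it (Theorem 2.3).
4. The same test is universally consistent and attains the parametric rate in all directions and dimensions (Theorem 3.1). Its plain version is adaptive minimax over all Sobolev balls (Theorem 3.2).

#### 1.4.1 Technical contributions

The signal in $Q(W)$ is large when averaging over neighbors preserves $v$. The noise is of order $\|W\|_F$, and for the plain graph $\|W\|_F^2=\sum_i1/K_i$. The rule (1) trades bias against this sum point by point, and a deterministic inequality bounds the total by the $m$-means error.

The lower bound uses the population version of the same radii. We partition the space at those varying scales and attach a random sign to each cell. Because both bounds use one rule for the radii, they match without any regularity of $\mu$.

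Several ingredients come from earlier work. Local choices of $K$ are familiar in regression and classification (Kpotufe, 2011; Cannings et al., 2020). The selection of centers follows Mettu and Plaxton (2003). The random partition adapts that of Calinescu et al. (2005), as developed by Gupta et al. (2003) and Lee and Naor (2005). The mixtures over signs and scales follow Spokoiny (1996) and Ingster (2000). Unequal levels that retain the parametric rate appear in Baraud et al. (2003).

### 1.5 Organization of the paper

Section 2 treats arbitrary pooled distributions. Section 3 treats consistency, parametric families and smooth densities. Appendix A collects technical results, Appendix B proves the upper bounds, and Appendix C proves the lower bounds.

## 2 Power under general alternatives

### 2.1 The threshold of the nearest neighbor test

**Theorem 2.1.** *For every probability measure $\mu$, every $L>0$ and every $s\in[1/\log N,1]$,*
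$$D^*(\phi^*;\mu,s,L)\le C\Big\{\Delta_{N/\sqrt{\ell_N}}(\mu)+R_N(\mu)+\frac{\ell_N}{N}\Big\}.$$

The bound holds in finite samples, so $\mu$, $L$ and the space may change with $N$. For the balanced version, $C$ does not depend on the space.

**Example (no density).** Fix $s$ and $L$, and let $\mu$ be any distribution on $[0,1]^d$. A grid gives $e_m\lesssim m^{-2s/d}$ and $R_N\lesssim N^{-2s/d}+N^{-1}\log N$. For $d\le4s$ the threshold is therefore at most of order $(\sqrt{\ell_N}/N)^{4s/(4s+d)}$, uniformly in $\mu$.

**Example (intrinsic dimension).** Suppose $\mu(B(x,r))\asymp r^{d_0}$ on a bounded support, as for a regular distribution on a manifold or a self-similar set. Then $e_m\asymp\omega(m^{-1/d_0})^2$ and $R_N\asymp e_N$. Hence $R_N\lesssim\Delta_N$ whenever $\Delta_N<N^{-1/2}$, whatever the value of $d_0$. This is the whole range beyond the $N^{-1/4}$ barrier.

### 2.2 A lower bound for every distribution

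A metric space has *doubling dimension* at most $\mathfrak d$ if each ball is covered by at most $2^{\mathfrak d}$ balls of half the radius. We always take $\mathfrak d\ge1$. Every subset of $\mathbb R^d$ has $\mathfrak d=O(d)$.

**Theorem 2.2.** *Suppose the support of $\mu$ has doubling dimension at most $\mathfrak d$. Let $\phi$ be any test with $\mathbb E_{\mu,\mu}\,\phi\le\alpha$.*

*(a) If $\Delta_N(\mu)\ge C/N$, then $D^*(\phi;\mu,s,L)\ge c\,\mathfrak d^{-2}\Delta_N(\mu)$.*

*(b) Let $J\ge1$ and $n=N/\sqrt{\log(eJ)}$. Let $\Delta^{(j)}$ be the value of $\Delta_n(\mu)$ for the parameters $(s_j,L_j)$, $1\le j\le J$. Suppose that $\Delta^{(1)}\ge C\log(eJ)/N$ and $\Delta^{(j+1)}\ge2\Delta^{(j)}$. Then for some $j$,*
$$D^*(\phi;\mu,s_j,L_j)\ge c\,\mathfrak d^{-2}\Delta^{(j)} .$$

If $\mu$ has no atoms, $\Delta_n(\mu)$ passes continuously through $(1/n,1)$ as $L$ varies. Any range $[N^{-a},N^{-b}]$ with $0<b<a<1$ then contains $J\asymp\log N$ values as in (b). So the effective sample size $N/\sqrt{\ell_N}$ in Theorem 2.1 cannot be improved for any such $\mu$.

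### 2.3 Local minimax optimality

When $R_N\lesssim\Delta_N$, the two theorems show that $\phi^*$ does as well as a test designed for $\mu$, apart from the price of adaptation.

No test achieves $\Delta_N(\mu)$ for all $\mu$ at once. Take $m$ equally spaced points in $[0,1]$, with $s=1$ and $L=m$. Every pair of distributions on these points lies in the class, and $\Delta_N\le\sqrt m/N$. Yet detecting a fixed total variation distance requires $N\gtrsim m^{2/3}$ (Chan et al., 2014).

The extra term is exactly $R_N$ if the test must tolerate noise on the scale of the nearest neighbor distance. Let $\mathcal X^+=\mathcal X\times\mathbb R^k$ with $k=\lceil2\log_2N\rceil$. Give it the metric $(\rho^2+|\cdot|^2)^{1/2}$, still written $\rho$, and identify $\mathcal X$ with $\mathcal X\times\{0\}$. Let $\mathcal N(\mu)$ be the set of distributions $\mu'$ on $\mathcal X^+$ that admit a coupling $U\sim\mu$, $U'\sim\mu'$ with
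$$\mathbb E\,\omega(\rho(U,U'))^2\le R_N(\mu).$$
This neighborhood is small: the expected cost of coupling $\mu$ with the empirical measure of $N$ draws is already at least $R_N(\mu)$.

**Theorem 2.3.** *Let $\mu$ be any probability measure on any separable metric space. Let $\mathfrak d\in[1,\infty]$ bound the doubling dimension of its support. Let $s\in[1/\log N,1]$, and suppose that $\Psi_N=\Delta_N(\mu)+R_N(\mu)\ge C\sqrt{\ell_N}/N$. Then the balanced test on $\mathcal X^+$ satisfies*
$$\frac{c\,\Psi_N}{\min\{\mathfrak d,\log N\}^2}\le\inf_\phi\sup_{\mu'\in\mathcal N(\mu)}D^*(\phi;\mu',s,L)\le\sup_{\mu'\in\mathcal N(\mu)}D^*(\phi^*;\mu',s,L)\le C\sqrt{\ell_N}\,\Psi_N .$$
*The infimum is over all level-$\alpha$ tests, which may depend on $\mu,s,L$.*

These theorems concern rates and smoothness at most one. When $R_N\gg\Delta_N$, optimality is proved only over $\mathcal N(\mu)$. At a single regular $\mu$ one can then do better, as Theorem 3.2 shows.

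## 3 Consistency and local power in classical models

### 3.1 Parametric families

**Theorem 3.1.** *(a) For all fixed $F\ne G$, the power of $\phi^*$ tends to one.*

*(b) Let $\{P_\theta\}$ be differentiable in quadratic mean at $\theta_1$, with nonsingular Fisher information. There is a constant $C$, depending also on the family and on $\theta_1$, with the following property. If $F=P_{\theta_1}$, $G=P_{\theta_N}$, $\theta_N\to\theta_1$ and $\|\theta_N-\theta_1\|\ge CN^{-1/2}$, then the power of $\phi^*$ is at least $1-\beta$ for all large $N$.*

The test does not depend on $\beta$, so its power tends to one when $\sqrt N\|\theta_N-\theta_1\|\to\infty$. There is no critical dimension, no exponent gap and no degenerate direction. Compact support and smoothness in $x$ are not required.

### 3.2 Sobolev alternatives of every order

**Theorem 3.2.** *Fix $s>0$, $L>0$ and $B\ge1$. Suppose $\mu$ has a density on $[0,1]^d$ with values in $[1/B,B]$, and $\|v\|_{H^s([0,1]^d)}\le L$. The plain test has power at least $1-\beta$ whenever*
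$$D\ge C\big(\sqrt{\ell_N}/N\big)^{4s/(4s+d)},$$
*where $C$ depends also on $s,L,B,d$.*

The exponent is minimax (Arias-Castro et al., 2018), and the iterated logarithm is the usual price of adaptation (Ingster, 2000). The proof uses the ordinary $K$-NN graph with
$$K\approx N^{(4s-d)/(4s+d)} .$$
Denser graphs thus suit smoother alternatives. For $s<d/4$ this number is below one, and the graphs in (C) take over.

## Appendix A: Initial technical results

Balls $B(x,r)$ are open. We write $\mathbf v=(v(Z_i))_{i\le N}$.

**Lemma A.1.** *Every graph in Definition 1.1 satisfies $\|W\|_F^2\le N$ and $\|W\|_{\rm op}\le\kappa$. Here $\kappa=1$ for the balanced graph and $\kappa=\kappa(d)\ge1$ for the plain graph on $\mathbb R^d$. For all $x\in\mathbb R^N$,*
$$\|x-Wx\|^2\le4\sum_i\max\{(x_i-x_j)^2:\rho(Z_i,Z_j)\le2r_i\}.\tag{2}$$
*The graphs in (A) satisfy $\|W\|_F^2\le2N/K$.*

*Proof.* In the balanced graph, two centers $a,a'$ are more than $2\max(r_a,r_{a'})$ apart. So every point within $r_a$ of $Z_a$ is assigned to $a$, and the group of $a$ has size $n\ge K_a+1\ge2$.

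The block of this group has operator norm one and squared Frobenius norm $n/(n-1)\le2$. This gives the three norm bounds. On the block, $I-W=\frac n{n-1}(I-\Pi)$, where $\Pi$ projects onto constants. Each point $i$ is within $2r_i$ of its center, and (2) follows.

In the plain graph, $\|W\|_F^2=\sum_i1/K_i$, and (2) holds because rows sum to one. For the operator norm we use the Besicovitch maximal inequality (Mattila, 1995, Theorem 2.19). It states that for any Radon measure $\nu$ on $\mathbb R^d$, the centered maximal operator $\mathcal M$ is bounded on $L^2(\nu)$ by a constant depending only on $d$. Take $\nu=\sum_i\delta_{Z_i}$, and let $g(z)$ be the mean of $|x_j|$ over $\{j:Z_j=z\}$. Then $\|g\|_{L^2(\nu)}\le\|x\|$ and $|(Wx)_i|\le2\mathcal Mg(Z_i)$. ∎

Deleting rows does not increase either norm, so the first two bounds also hold for (C).

The next lemma handles fixed sample sizes.

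**Lemma A.2.** *Put $\chi=1$ if $D\le pq/2$, and $\chi=\sqrt N$ otherwise. For every graph $W$ and every $t\ge1$, with probability at least $1-C\chi e^{-t}$,*
$$|Q(W)-\mathbf v^\top W\mathbf v|\le C\Big\{\big(\|W\|_F+\|(W+W^\top)\mathbf v\|\big)\sqrt t+\|W\|_{\rm op}\,t\Big\}.$$

*Proof.* Under $\mathbb P_0$, let the pairs $(Z_i,\sigma_i)$ be i.i.d., with $Z_i\sim\mu$ and $\sigma_i\mid Z_i\sim{\rm Ber}(\eta(Z_i))$. The law of the data is $\mathbb P_0$ conditioned on $\sum_i\sigma_i=N_1$. This event has probability at least $c/\sqrt N$.

With $\zeta_i=\sigma_i-\eta(Z_i)$,
$$Q(W)-\mathbf v^\top W\mathbf v=\zeta^\top(W+W^\top)\mathbf v+\zeta^\top W\zeta .$$
Split the indices into three blocks of size at least $N/4$. This splits the right side into three linear and nine quadratic terms. Each term omits the labels of some block $I$.

Given $Z$, the $\zeta_i$ are independent, centered and bounded by one under $\mathbb P_0$. The Hanson–Wright inequality (Rudelson and Vershynin, 2013) says that a matrix $A$ with zero diagonal satisfies $|\zeta^\top A\zeta|\le C(\|A\|_F\sqrt t+\|A\|_{\rm op}t)$ with probability at least $1-2e^{-t}$. Hoeffding's inequality covers the linear terms. So the event $E$ that a given term exceeds the stated bound has $\mathbb P_0(E\mid Z)\le2e^{-t}$.

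By Fourier inversion, a sum of independent Bernoulli variables with total variance $V$ has no atom larger than $C(1+V)^{-1/2}$. Condition on $Z$ and on the labels outside $I$, which together determine $E$. This gives
$$\mathbb P(E)\le C\sqrt N\,e^{-t}\,\mathbb E_0(1+V)^{-1/2},\qquad V=\sum_{i\in I}\eta(Z_i)(1-\eta(Z_i)).$$
The expectation is at most one. If $D\le pq/2$, then $\mathbb E_0V\ge Npq/8$ and ${\rm Var}_0V\le\mathbb E_0V$. In that case Chebyshev's inequality bounds the expectation by $C/\sqrt N$. ∎

**Lemma A.3.** *Let $W$ be a graph used by $\phi^*$ at a level of at least $e^{-\lambda}$, where $\lambda\ge1$. Let $M,A>0$ be deterministic. The power of $\phi^*$ is at least $1-\beta$ in each of the following cases.*

*(a) We have $A\ge C(\sqrt{M\lambda}+\lambda)$, either $D\le pq/2$ or $A\ge ND/4$, and with probability at least $1-\beta/2$,*
$$\|W\|_F^2\le M,\qquad\mathbf v^\top W\mathbf v\ge A,\qquad\|(W+W^\top)\mathbf v\|^2\le18\kappa^2\,\mathbf v^\top W\mathbf v .$$

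*(b) We have $ND\ge C(\sqrt{M\lambda}+\lambda)$, and with probability at least $1-\beta/4$,*
$$\|W\|_F^2\le M,\qquad\|\mathbf v-W\mathbf v\|^2\le ND/8 .$$

*Proof.* (a) Apply Lemma A.2 with $F=G$ and a deterministic matrix. It shows that the permutation $p$-value is at most $e^{-\lambda}$ once $Q(W)>C(\|W\|_F\sqrt\lambda+\kappa\lambda)$. So it suffices to show that $Q(W)\ge A/4$.

Now apply Lemma A.2 under the alternative, with $t=\log(2C\chi/\beta)$. By the AM–GM inequality, with probability at least $1-\beta$ the event in (a) holds and
$$Q(W)\ge A/2-C\big(\sqrt{\min(M,N)\,t}+t\big).$$
If $D\le pq/2$, then $t\le C$ and the right side is at least $A/4$. Otherwise $A\ge Npq/8$ and $t\le C\log N$. Moreover $N$ is large, because $\kappa N\ge\mathbf v^\top W\mathbf v\ge A$. The right side is again at least $A/4$.

(b) The variable $\|\mathbf v\|^2$ has mean $ND$ and variance at most $ND$. It therefore exceeds $ND/2$ with probability at least $1-\beta/4$. On both events, $\|\mathbf v-W\mathbf v\|\le\|\mathbf v\|/2$, and so $\mathbf v^\top W\mathbf v\ge\|\mathbf v\|^2/2$. Part (a) applies with $A=ND/4$. ∎

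Every graph in Definition 1.2 admits $\lambda=C\ell_N$.

## Appendix B: Upper bounds on the detection threshold

### B.1 Proof of Theorem 2.1

**Lemma B.1.** *Let $0<\theta\le1$ and $\tau=\theta/L^2$, and put $\Gamma=\sum_i\omega(r_i(\tau))^2$. Then $\|W(\tau)\|_F^2\le8\Gamma/\theta$. Moreover, for every nonempty finite $S\subset\mathcal X$,*
$$\Gamma\le6\sum_i\omega(\rho(Z_i,S))^2+3\theta|S|+\sum_i\omega(\rho_1(i))^2.\tag{3}$$

*Proof.* By (1),
$$\omega(r_i)^2=\min_k\max\{\omega(\rho_k(i))^2,\theta/k\},\qquad K_i\,\omega(r_i)^2\ge\theta .\tag{4}$$
For the plain graph this gives $\sum_i1/K_i\le\Gamma/\theta$.

For the balanced graph, let $a$ be a center and let $\rho(Z_j,Z_a)\le r_a$. We claim that $r_j\ge r_a/2$. Otherwise $j$ was visited before $a$, and some center chosen no later than $j$ lies within $2r_j<r_a$ of $Z_j$. That center is within $2r_a$ of $Z_a$, which is impossible.

Each group therefore contributes at least $K_a\omega(r_a)^2/4\ge\theta/4$ to $\Gamma$. It contributes at most $2$ to $\|W\|_F^2$. This proves the first claim.

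For (3), sort the observations into the Voronoi cells of $S$. An observation alone in its cell contributes at most $\omega(\rho_1(i))^2+\theta$.

In a cell with $n\ge2$ observations, take $k=\lfloor n/2\rfloor\ge n/3$ in (4). Let $b_i=\omega(\rho(Z_i,S))$, and let $b$ be the $(k+1)$th smallest $b_i$ in the cell. The triangle inequality gives $\omega(\rho_k(i))\le b_i+b$. At least $n/2$ of the $b_i$ in the cell are at least $b$. So the cell contributes at most
$$2\sum b_i^2+2nb^2+n\theta/k\le6\sum b_i^2+3\theta .\qquad∎$$

We next bound the mean of the last sum in (3). Fix a closed ball of radius $r$ about $x$, with masses $a$ under $F$ and $a'$ under $G$. An observation from the first sample at $x$ has no neighbor in this ball with probability $(1-a)^{N_1-1}(1-a')^{N_2}$.

If $a\le1/2$, the AM–GM inequality bounds this probability by $2(1-pa-qa')^N$. Otherwise it is at most $2^{1-p_0N}$. The second sample is treated in the same way. Integrating against $d(\omega^2)(r)$ gives
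$$\mathbb E\sum_i\omega(\rho_1(i))^2\le2NR_N(\mu)+C.\tag{5}$$

Suppose first that $s$ lies on the grid in (B). Write $\ell=\ell_N$, and take $(F,G)\in\mathcal H(\mu,s,L)$ with
$$t:=ND\ge C_0\{N\Delta_{N/\sqrt\ell}(\mu)+NR_N(\mu)+\ell\},$$
where $C_0$ is large. Choose $m$ and $S$ with $|S|\le m$ and
$$\sqrt{m\ell}+N\int\omega(\rho(x,S))^2\,d\mu\le2t/C_0 .$$
Put $\theta=\ell/t\le1$ and $\tau^*=\theta/L^2$. Then $m\theta\le4t/C_0^2$. By (3), (5) and Markov's inequality, $\Gamma\le\varepsilon t$ with probability at least $1-\beta/4$, where $\varepsilon=C/C_0$.

Let $M\ge2$ be the smallest power of two that is at least $\min\{N,8\varepsilon t^2/\ell\}$. On the event $\Gamma\le\varepsilon t$, Lemmas A.1 and B.1 give $\|W(\tau^*)\|_F^2\le M$. Hence $W_{s,M}=W(\tau)$ for some $\tau\le\tau^*$. The radii are nondecreasing in $\tau$, so (2) yields
$$\|\mathbf v-W_{s,M}\mathbf v\|^2\le4\sum_i\omega(2r_i(\tau^*))^2\le16\varepsilon t .$$
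Also $\sqrt{M\ell}+\ell\le(4\sqrt\varepsilon+3/C_0)\,t$. For $C_0$ large, Lemma A.3(b) shows that the power is at least $1-\beta$.

For general $s\ge1/\log N$, round $s$ down to a grid point $s'$. Then $\gamma=s'/s\ge1-1/\log N$. The modulus with parameters $(s',L^\gamma)$ is $\omega^\gamma$, and
$$\omega^2\le\omega^{2\gamma}\le e\,(\omega^2+1/N).$$
Hence $\mathcal H(\mu,s,L)\subset\mathcal H(\mu,s',L^\gamma)$, and the bound for the larger class is at most a constant times the bound claimed. ∎

### B.2 Proof of Theorem 3.1

We prove (b) first. Let $\epsilon=\theta_N-\theta_1$, and let $u$ be the score at $\theta_1$. Let $f$, $g$ and $\bar f=pf+qg$ be densities with respect to a common measure. Then
$$v\sqrt{\bar f}=pq\,(\sqrt f-\sqrt g)\cdot\frac{\sqrt f+\sqrt g}{\sqrt{\bar f}} .$$
The last factor is bounded and tends to $2$ in $F$-probability. Differentiability in quadratic mean gives $v\sqrt{\bar f}=-pq\,\epsilon^\top u\sqrt f+o(\|\epsilon\|)$ in $L^2$. In particular $D\ge c\|\epsilon\|^2$ for large $N$, where $c$ depends on the family.

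Given $\delta>0$, choose a bounded Lipschitz function $\tilde u$ with $\|u-\tilde u\|_{L^2(F)}\le\delta$. Put $\tilde v=-pq\,\epsilon^\top\tilde u$. Since $\sqrt{\bar f}\to\sqrt f$ in $L^2$, we have $\int(v-\tilde v)^2d\mu\le\delta^2\|\epsilon\|^2$ for large $N$. For the $j$th graph in (A), Lemma A.1 gives
$$\mathbb E\|\mathbf v-W\mathbf v\|^2\le2(1+\kappa)^2N\delta^2\|\epsilon\|^2+C_{\tilde u}\|\epsilon\|^2\,\mathbb E\sum_i\min\{1,\rho_K(i)\}^2 .$$

Given $\delta'>0$, separability provides finitely many disjoint sets, say $m$, of diameter at most $\delta'$ and total $F$-mass at least $1-\delta'$. If one of them contains more than $K$ observations, each of those has $\rho_K(i)\le\delta'$. So the last expectation is at most $N(\delta'^2+\delta'+m2^{-j}+o(1))$.

Choose $\delta$, then $\delta'$, then $j$, so that $\mathbb E\|\mathbf v-W\mathbf v\|^2\le\beta ND/32$ for large $N$. These choices do not depend on the sequence $\theta_N$. For this fixed $j$, both $\|W\|_F^2\le2^{j+2}$ and $\lambda$ are bounded. Markov's inequality and Lemma A.3(b) prove (b).

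For (a), pass to a subsequence along which $p$ converges. Then $v$ converges in $L^2(F+G)$ to a nonzero function, and $D\ge c>0$. Let $\tilde v$ be a bounded Lipschitz approximation of the limit. Repeat the argument with $\|\epsilon\|$ replaced by $1$, using sets that cover most of the mass of $F+G$. Since $\beta$ is arbitrary, the power tends to one. ∎

### B.3 Proof of Theorem 3.2

Constants here may depend on $s,L,B,d$. Put $a=\min(s,1/2)$ and $h=\varepsilon D^{1/(2s)}$, where $\varepsilon\le1/2$ is a small constant. The Sobolev interpolation inequality $\|v\|_{H^a}\le C\|v\|_{L^2}^{1-a/s}\|v\|_{H^s}^{a/s}$ gives
$$h^{2a}\iint\frac{(v(x)-v(y))^2}{|x-y|^{d+2a}}\,dx\,dy\le C\varepsilon^{2a}D.\tag{6}$$
We fix $\varepsilon$ first and the constant in the theorem afterwards. The quantities
$$N,\qquad ND/\ell_N,\qquad N^2h^dD^2/\ell_N\tag{7}$$
are then as large as we wish.

Two facts will be used repeatedly. The densities of $F$ and $G$ are at most $B/p_0$. After removing any two observations, the expected number of observations in a ball of radius $r\le\sqrt d$ centered in the cube is of order $Nr^d$.

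**Case 1: $Nh^d\ge2$.** Take the graph in (A) with $Nh^d/4\le K\le Nh^d$. An edge from $x$ to $y$ has weight at most $1/K$. It requires fewer than $K$ other observations in $B(x,|x-y|)$.

By the Chernoff bound, this has probability at most
$$C\min\{1,(h/|x-y|)^{2d}\}\le C(h/|x-y|)^{d+2a}.$$
Jensen's inequality and (6) now give
$$\mathbb E\|\mathbf v-W\mathbf v\|^2\le\mathbb E\sum_{i,j}w_{ij}(v(Z_i)-v(Z_j))^2\le C\varepsilon^{2a}ND .$$
Also $\|W\|_F^2\le8h^{-d}$. For small $\varepsilon$, Markov's inequality and (7) verify the conditions of Lemma A.3(b).

**Case 2: $Nh^d<2$.** Since $N$ is large, $D\le pq/2$. For $0\le g\le1$ and $r\le h$, let
$$S(g,r)=\sum_ig(Z_i)\mathbf 1\{\rho_1(i)\le r\}.$$
Then $\mathbb ES(g,r)\asymp N^2r^d\int g\,d\mu$, with constants free of $\varepsilon$.

Let $\delta_k\ge0$ be the decrease in $S$ when observation $k$ is deleted. By the operator norm bound for the 1-NN graph, at most $\kappa^2$ points have $k$ as their unique nearest neighbor. Hence $\delta_k\le1+\kappa^2$. Each summand of $S$ is removed by at most two deletions, so $\sum_k\delta_k\le2S$. The Efron–Stein inequality gives
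$${\rm Var}\,S\le\mathbb E\sum_k\delta_k^2\le C\,\mathbb ES .$$

Put $m_0=N^2h^d$. By (7), both $m_0$ and $m_0D$ are large. Let $m$ be the power of two with $\frac14\mathbb ES(1,h)<m\le\frac12\mathbb ES(1,h)$. Choose $h'=ch$ with $\mathbb ES(1,h')\le m/2$. By Chebyshev's inequality, with probability at least $1-\beta/4$,
$$S(1,h')<m\le S(1,h)\le Cm_0,\qquad S(v^2,h')\ge cm_0D .$$

Let $W$ be the graph in (C) with this $m$, and let $I$ be its set of retained rows. Let $\mathbf v_I$ equal $\mathbf v$ on $I$ and zero elsewhere. On the event above,
$$\{i:\rho_1(i)\le h'\}\subset I\subset\{i:\rho_1(i)\le h\}.$$
Therefore $\|W\|_F^2\le Cm_0$ and $\|\mathbf v_I\|^2\ge cm_0D$. Also
$$\|\mathbf v_I-W\mathbf v\|^2\le\sum_{i\ne j}\mathbf 1\{|Z_i-Z_j|\le h\}(v(Z_i)-v(Z_j))^2 .$$
By (6), the right side has mean at most $C\varepsilon^{2a}m_0D$. For small $\varepsilon$, it is at most $\|\mathbf v_I\|^2/4$ outside a further event of probability $\beta/4$.

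On the remaining event, $\mathbf v^\top W\mathbf v\ge\|\mathbf v_I\|^2/2$ and $\|(W+W^\top)\mathbf v\|\le3\kappa\|\mathbf v_I\|$. By (7), Lemma A.3(a) applies with $M=Cm_0$ and $A=cm_0D/2$. ∎

## Appendix C: Lower bounds on the detection threshold

### C.1 Mixtures over signs

An *$(A,\tau)$-system* for $(\mu,s,L)$ is a finite family of measurable functions $0\le\psi_a\le1$ with three properties:

- the sets $\{\psi_a>0\}$ are disjoint;
- $\sum_a\int\psi_a^2\,d\mu=A$ and $\max_a\int\psi_a^2\,d\mu\le\tau$;
- every signed sum $\sum_a\pm\psi_a$ is $s$-Hölder with constant $2L$ on a set of full measure.

**Lemma C.1.** *For $1\le j\le J$, suppose there is an $(A_j,\tau_j)$-system for $(\mu,s_j,L_j)$. Assume that*
$$N\tau_j\le1,\qquad A_j\ge C\tau_j,\qquad N^2A_j\tau_k\le2^{j-k}\log(eJ)\quad(j\le k).$$
*Then every test with $\mathbb E_{\mu,\mu}\,\phi\le\alpha$ has $D^*(\phi;\mu,s_j,L_j)\ge cA_j$ for some $j$.*

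*Proof.* Choose $j$ uniformly, and let $u=\sum_a\xi_a\psi_a^j$ with independent uniform signs $\xi_a$. For a small constant $b\le p_0/2$, put
$$v=b\Big(u-\int u\,d\mu\Big),\qquad F=(1+v/p)\,\mu,\qquad G=(1-v/q)\,\mu .$$
Then $(F,G)\in\mathcal H(\mu,s_j,L_j)$ and $D=b^2\{A_j-(\int u\,d\mu)^2\}$. By Cauchy–Schwarz and disjointness, $\mathbb E(\int u\,d\mu)^2\le\tau_j$ for each $j$. So $D\ge b^2A_j/2$ with probability at least $1-2/C$.

Let $v'$ be an independent copy of $v$, and write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\mu)$. The chi-square divergence of the mixture from $\mu^{\otimes N}$ satisfies
$$1+\chi^2=\mathbb E\Big[\Big(1+\frac{\langle v,v'\rangle}{p^2}\Big)^{N_1}\Big(1+\frac{\langle v,v'\rangle}{q^2}\Big)^{N_2}\Big]\le\frac1{J^2}\sum_{j,k}\mathbb E\exp(z\,\xi^\top\Sigma^{jk}\xi').$$
Here $z=b^2N/(pq)$ and $\Sigma^{jk}_{aa'}={\rm Cov}_\mu(\psi^j_a,\psi^k_{a'})$.

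Each system is orthogonal, and centering is an orthogonal projection. Hence $\|\Sigma^{jk}\|_{\rm op}\le\sqrt{\tau_j\tau_k}\le1/N$ and $\|\Sigma^{jk}\|_F^2\le\min\{A_j\tau_k,A_k\tau_j\}$.

Put $\delta=b^4/(pq)^2$, which we may take to be at most $1/2$. Since $\cosh x\le e^{x^2/2}$, replacing each sign vector in turn by a standard Gaussian vector does not decrease the expectation. With $\Sigma=\Sigma^{jk}$, this gives
$$\mathbb E e^{z\xi^\top\Sigma\xi'}\le\det(I-z^2\Sigma^\top\Sigma)^{-1/2}\le e^{z^2\|\Sigma\|_F^2}\le(eJ)^{\delta2^{-|j-k|}}\le1+\delta\,2^{-|j-k|}eJ .$$
Summing over $j$ and $k$ yields $\chi^2\le3e\delta$.

The average power is therefore at most $\alpha+\sqrt{3e\delta}$. For $b$ small and $C$ large, this is less than $1-\beta-2/C$. So some pair with $D\ge b^2A_j/2$ has power below $1-\beta$. ∎

### C.2 Proof of Theorem 2.2

**Lemma C.2.** *Suppose the support of $\mu$ has doubling dimension at most $\mathfrak d$, and $\Delta=\Delta_n(\mu)\ge2/n$. Put $t=1/(200\mathfrak d)$ and $\tau=1/(n^2\Delta)$. There is a $(c_1t^2\Delta,\,3t^2\tau)$-system, where $c_1\le1/3$ is an absolute constant.*

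*Proof.* We work inside the support of $\mu$. Put $r_0=L^{-1/s}$ and
$$r(x)=\max\{r\in(0,r_0]:\omega(r)^2\mu(B(x,r))\le\tau\}.$$
The maximum exists by left continuity. The function $r$ is bounded away from zero. It is 1-Lipschitz, because $B(y,r-\rho(x,y))\subset B(x,r)$. Let $V=\int\omega(r(x))^2\,d\mu$.

**Step 1: $V\ge c\Delta$.** Call $x$ *stable* if $r(x)<r_0$ and $r\ge r(x)/2$ throughout $B_x=B(x,2r(x))$. For such $x$, the maximality of $r(x)$ gives $4\omega(r(x))^2\mu(B_x)>\tau$. Hence $\int_{B_x}\omega(r)^2d\mu\ge\tau/16$.

Let $S$ be a maximal set of stable points whose balls $B_x$ are disjoint. Then $|S|\le16V/\tau$.

If $x$ is stable, then $B_x$ meets $B_z$ at some point $y$, for some $z\in S$. Thus $r(z)\le2r(y)\le6r(x)$, and $\rho(x,S)\le14r(x)$.

If $r(x)<r_0$ and $x$ is not stable, a move of length less than $2r(x)$ more than halves $r$. Repeated moves reach a stable point within distance $4r(x)$. Hence $\rho(x,S)\le18r(x)$ whenever $r(x)<r_0$.

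If $r(x)=r_0$, then $\omega(r(x))=1$. After adding a point to $S$ if it is empty, we therefore have $\omega(\rho(x,S))\le18\,\omega(r(x))$ everywhere. It follows that
$$\Delta\le\frac{\sqrt{1+16V/\tau}}n+324V\le\frac\Delta2+4\sqrt{V\Delta}+324V .$$
This proves $V\ge c\Delta$ with an absolute constant $c$.

**Step 2: a random partition.** Write $r_a=r(x_a)$, and take a maximal set $\{x_a\}$ with $\rho(x_a,x_{a'})\ge\min(r_a,r_{a'})/10$ for $a\ne a'$. It is countable, and the balls $B(x_a,r_a/10)$ cover the support.

Draw $U$ uniformly from $[1/4,1/2]$, and give the indices independent uniform marks. Assign $x$ to the cell $C_a$ whose index has the smallest mark among those with $x\in B(x_a,Ur_a)$. The count below shows that only finitely many indices compete.

Fix $x$, and let $B=B(x,t\,r(x))$. If $B(x_a,r_a/2)$ meets $B$, the Lipschitz property gives $r(x)/2<r_a<5r(x)/2$. Such centers lie in $B(x,2r(x))$ and are $r(x)/20$-separated. So there are at most $2^{7\mathfrak d}$ of them.

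List these centers in increasing order of $\theta_a=\rho(x_a,B)/r_a$. The ball $B(x_a,Ur_a)$ meets $B$ exactly when $U>\theta_a$, and it contains $B$ when $U>\theta_a+4t$.

If $B$ is not inside one cell, then the ball with the smallest mark among those meeting $B$ fails to contain it. For the $i$th center in the list, this requires $U\in(\theta_a,\theta_a+4t]$. It also requires its mark to be the smallest of the first $i$. Hence
$$\mathbb P(B\text{ is not inside one cell})\le\sum_{i\le2^{7\mathfrak d}}\frac{16t}i\le96\,t\,\mathfrak d\le\frac12 .$$

**Step 3: the system.** Define
$$\psi_a(x)=\min\{t\,\omega(r(x)),\ \omega(\rho(x,C_a^c))\}.$$
This function vanishes off $C_a$ and is $s$-Hölder with constant $L$. If $x\in C_a$ and $y\notin C_a$, then $\psi_a(x)\le\omega(\rho(x,y))$. So every signed sum has Hölder constant $2L$.

On $C_a\subset B(x_a,r_a/2)$ we have $r\le3r_a/2$. Thus
$$\int\psi_a^2\,d\mu\le\tfrac94t^2\omega(r_a)^2\mu(B(x_a,r_a))\le3t^2\tau .$$

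If $B(x,t\,r(x))\subset C_a$, then $\psi_a(x)=t\,\omega(r(x))$, by concavity of $\omega$. By Step 2 and Fubini's theorem, some realization of the partition has $\sum_a\int\psi_a^2\,d\mu\ge t^2V/2$.

Keep finitely many cells whose terms in this sum total at least $t^2V/4$. By Step 1, we can multiply their functions by a common factor at most one to make the total equal to $c_1t^2\Delta$. ∎

To prove Theorem 2.2(b), apply Lemma C.2 to each $(s_j,L_j)$. This is allowed because $n\Delta^{(j)}\ge C$. The resulting systems satisfy
$$N\tau_j=\frac{3t^2\log(eJ)}{N\Delta^{(j)}},\qquad\frac{A_j}{\tau_j}=\frac{c_1(n\Delta^{(j)})^2}3,\qquad N^2A_j\tau_k\le\frac{\Delta^{(j)}}{\Delta^{(k)}}\log(eJ).$$
The hypotheses of Lemma C.1 hold, and (b) follows. Part (a) is the case $J=1$. ∎

### C.3 Proof of Theorem 2.3

Write $R=R_N(\mu)$ and $\bar\rho=\omega\circ\rho$.

**Upper bound.** Let $\mu'\in\mathcal N(\mu)$. The triangle inequality gives $e_m(\mu')\le2e_m(\mu)+2R$. By Theorem 2.1, it remains to show that $R_N(\mu')\le24R$.

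Take independent copies $(U_i,U_i')$ of the coupling, for $0\le i\le N$. Put $a_i=\min_{j\ne i}\bar\rho(U_i,U_j)$ and $b_i=\bar\rho(U_i,U_i')$.

Group the indices according to their nearest neighbor among the $U_j$, breaking ties by index. Let $\pi$ permute each group of size at least two cyclically. If $i$ is alone in its group, let $\pi(i)$ be its nearest neighbor.

Then $\pi(i)\ne i$, each index has at most two preimages under $\pi$, and $\bar\rho(U_i,U_{\pi(i)})\le a_i+a_{\pi(i)}$. Hence
$$\sum_i\min_{j\ne i}\bar\rho(U_i',U_j')^2\le\sum_i(a_i+b_i+a_{\pi(i)}+b_{\pi(i)})^2\le12\sum_i(a_i^2+b_i^2).$$
Taking expectations gives $R_N(\mu')\le24R$.

**Lower bound when $R\ge\Delta_N(\mu)/4$.** Choose $\delta$ with $L\delta^s=\sqrt R$. By a volume comparison, the ball of radius $\delta$ about the origin in $\mathbb R^k$ contains $N^2$ points $y_a$ that are $\delta/2$-separated. Let $\mu'$ be the product of $\mu$ and the uniform distribution on these points. Then $\mu'\in\mathcal N(\mu)$.

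The functions $\psi_a(x,y)=\frac12\sqrt R\,\mathbf 1\{y=y_a\}$ form an $(R/4,\,R/(4N^2))$-system for $(\mu',s,L)$. Since $C/N\le\Psi_N\le3$, the sample size $N$ is large. Lemma C.1 with $J=1$ gives $D^*(\phi;\mu',s,L)\ge cR\ge c\Psi_N/5$.

**Lower bound when $R<\Delta_N(\mu)/4$.** Now $\Delta_N(\mu)\ge\Psi_N/2$. If $\mathfrak d\le\log N$, apply Theorem 2.2(a) to $\mu$ itself.

Otherwise, the definition of $R$ provides a set $S$ of at most $N$ points with $\int\omega(\rho(x,S))^2\,d\mu\le R$. Let $\mu'$ be the image of $\mu$ under a nearest point map onto $S$. Then $\mu'\in\mathcal N(\mu)$, and its support has doubling dimension at most $\log_2N$.

The triangle inequality gives $\Delta_N(\mu)\le2\Delta_N(\mu')+2R$, so $\Delta_N(\mu')\ge\Psi_N/8$. Theorem 2.2(a) now gives $D^*(\phi;\mu',s,L)\ge c\Psi_N/\log^2N$. ∎
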